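\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{The $\dbar$-equation in $L^p$ at isolated surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the local $L^p$-cohomology of $\dbar$ at an arbitrary isolated singularity of a complex surface. This is done for the maximal extension $\dbar_w$ when $1\le p\le\infty$ and for the minimal extension $\dbar_s$ when $1\le p<\infty$. For each du~Val singularity we deduce the exact range of $p$ in which each equation is solvable, and we identify the domain of $\dbar_s$ in its range. We also find the optimal H\"older estimates. For bounded data the solutions are log-Lipschitz in type $A$ and of class $C^{2/3}$ in types $D$ and $E$.
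\end{abstract}

\maketitle

\section{Introduction}

On a complex manifold every $\dbar$-closed form in $L^p$ has local potentials in $L^p$. At a singular point there may be obstructions, and they depend both on $p$ and on the closed extension of $\dbar$ that is used. For isolated singularities they are well understood when $p=2$, see \cite{P,PS,FOV,OV,R3,R4}. For other exponents, precise results have been confined to special classes of singularities. In this paper we determine the obstructions at all isolated surface singularities.

Let $X$ be a reduced surface in a small ball around $0\in\C^N$, such that $X^*=X\setminus\{0\}$ is smooth. Norms are taken in the induced metric on $X^*$. An $L^p$-form $\varphi$ is in $\Dom\dbar_w$ if the distribution $\dbar\varphi$ on $X^*$ is in $L^p$. It is in $\Dom\dbar_s$ if, near $0$, it is a limit in the graph norm of smooth forms that vanish in a neighborhood of $0$. Since $\dbar_s$ is not densely defined in $L^\infty$, we always assume $p<\infty$ when it occurs. We write $\HH^r_{w,p}$ and $\HH^r_{s,p}$ for the cohomology of the two complexes of germs of $(0,r)$-forms at $0$. Throughout,
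\[
1/p+1/q=1,\qquad t=2/p-1 .
\]

Our starting point is a theorem of Andersson, L\"ark\"ang, Ruppenthal, Samuelsson Kalm and Wulcan \cite[Theorem~1.1]{ALRSW}. Suppose that $X=\{f=0\}\subset\C^3$ has a canonical, i.e., du~Val, singularity, and let $\omega_X$ be the Poincar\'e residue. Let $p(X)$ be the infimum of those $p$ for which $\omega_X\in L^q$, and put $\hat p(X)=4p(X)/(4-p(X))$. They prove that $\dbar_s$ is solvable for $p(X)<p\le4$, and that $\dbar_w$ is solvable for $p>\hat p(X)$, and in top degree for $p>p(X)$. For $p(X)<p\le\hat p(X)$ they show that a closed $(0,1)$-form $\varphi$ is $\dbar_w$-exact precisely when
\begin{equation}\tag{$*$}
\lim_{k\to\infty}\int_X\omega_X\wedge\dbar\chi_k\wedge\varphi=0 .
\end{equation}
Here the $\chi_k$ are cut-off functions, equal to $1$ near $0$, whose supports shrink to $0$. (Their definition of $\dbar_w$ agrees with ours for $p\geq 4/3$, which covers their range.) We remove both the restrictions on $p$ and the assumption that the singularity is canonical.

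Let $\pi\colon M\to X$ be a resolution whose reduced exceptional divisor $E=\sum E_i$ has simple normal crossings. We require that the maximal ideal $\mathfrak m$ of $0$ and the $2\times2$ minors of $d\pi\colon TM\to\C^N$ generate invertible ideals $\OO(-Z)$ and $\OO(E-W)$, respectively. The coefficients of $W$ are the Mather log discrepancies. Write $H^1(\mathcal F)=(R^1\pi_*\mathcal F)_0$ and $H^1(D)=H^1(\OO(D))$; these spaces have finite dimension. Let $\Sigma$ be the set of crossing points of $E$ at which both coefficients of $tW$ are integers, and let $\mathcal I_\Sigma$ be its ideal sheaf. Note that $\Sigma$ is empty for all but finitely many $p$.

\begin{thm}\label{main}
Let $X$ be a surface with an isolated singularity at $0$. Then $\HH^2_{w,p}$ and $\HH^2_{s,p}$ vanish for every $p$. In degree one there are the following natural isomorphisms.

\smallskip\noindent (i) For $1\le p<\infty$, $\HH^1_{w,p}$ is the subspace of $H^1(\ce{(t+1)W}-E)$ spanned by the image of
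\[
H^1\big(\ce{tW}+Z-E\big)\longrightarrow H^1\big(\ce{(t+1)W}-E\big)
\]
and, if $p>2$, by the classes of the explicit forms $\varphi_a$, $a\in\Sigma$, in \eqref{phia}. For $p=\infty$ it is the image of $H^1(Z-W)\to H^1(\OO_M)$.

\smallskip\noindent (ii) For $2\le p<\infty$, $\HH^1_{s,p}$ is the image of
\[
H^1\big(\fl{tW}\big)\longrightarrow H^1\big(\fl{(t+1)W}-Z\big).
\]
For $1<p<2$ the same holds with the sheaf on the right multiplied by $\mathcal I_\Sigma$. For $p=1$ it is the image of $H^1(W-E)\to H^1(2W-Z-E)$.
\end{thm}

In many cases all obstructions are residues, as in $(*)$. Let $\Omega$ be the module of germs at $0$ of holomorphic $2$-forms on $X^*$. For $\alpha\in\Omega$ and a closed $(0,1)$-form $\varphi$ on $X^*$, put
\[
\Res(\alpha,\varphi)=\int_X\alpha\wedge\dbar\chi\wedge\varphi ,
\]
where $\chi$ is any cut-off function with small support that is $1$ near $0$. Let $\Omega^q_w=\Omega\cap L^q$. Let $\Omega^q_s$ consist of those $\alpha$ for which $\dbar\mu_k\wedge\alpha\to0$ in $L^q$, with $\mu_k$ as in Section~\ref{cutoff}.

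\begin{thm}\label{residues}
(i) Assume that $p\ge2$, or that the singularity is canonical. Then a closed $(0,1)$-form in $L^p$ is $\dbar_w$-exact near $0$ if and only if all its residues vanish, and $\HH^1_{w,p}$ is dual to $\Omega/\Omega^q_s$.

\smallskip\noindent (ii) Assume that $2\le p\le4$, or that the singularity is canonical. Then a $\dbar_s$-closed $(0,1)$-form is $\dbar_s$-exact near $0$ if and only if all its residues vanish, and $\HH^1_{s,p}$ is dual to $\Omega/\Omega^q_w$.

\smallskip\noindent (iii) At a rational singularity, $\HH^1_{s,p}=0$ for $2\le p<\infty$.
\end{thm}

The bound $p\ge2$ in (i) is sharp: for every $p<2$ the first assertion fails on some normal hypersurface, see Proposition~\ref{counter}. For du~Val singularities we obtain the exact thresholds.

\begin{thm}\label{duval}
Let $X$ have a canonical singularity. Then $p(X)$ has the value in the following table, whose second row defines $p_w(X)$.
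\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
 & A_n & D_n & E_6 & E_7 & E_8\\ \hline
p(X) & \frac{2(n+3)}{n+5} & \frac{2n}{n+1} & \frac74 & \frac{20}{11} & \frac{32}{17}\\
p_w(X) & 2 & \frac83 & \frac{14}5 & \frac{20}7 & \frac{32}{11}
\end{array}
\]
(i) $\HH^1_{s,p}=0$ if and only if $p>p(X)$.

\smallskip\noindent (ii) $\HH^1_{w,p}=0$ if and only if $p\ge p_w(X)$.

\smallskip\noindent (iii) Let $p(X)<p<\infty$. A $(0,1)$-form in $\Dom\dbar_w$ belongs to $\Dom\dbar_s$ if and only if it satisfies $(*)$.
\end{thm}

For comparison, the values of $\hat p(X)$ are $\frac{4(n+3)}{n+7}$, $\frac{4n}{n+2}$, $\frac{28}9$, $\frac{10}3$ and $\frac{32}9$. Part (iii) answers the question at the end of \cite[Section~4.1]{ALRSW}.

We turn to H\"older estimates, with respect to the distance in $\C^3$. For bounded data, \cite{ALRSW} gives solutions in $C^\alpha$ for $\alpha<4/p(X)-2$. This bound is $1/8$ for $E_8$, and it tends to $0$ along the series $A_n$ and $D_n$. Their solution operator $\K$, due to Andersson and Samuelsson \cite{AS}, turns out to be optimal if the Hefer form in it is suitably chosen.

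\begin{thm}\label{holder}
Let $X$ have a canonical singularity, let $4<p\le\infty$, and let $\varphi$ be a closed $(0,r)$-form in $L^p$, $r=1,2$. Then $\dbar u=\varphi$ has a solution near $0$ whose coefficients have modulus of continuity
\[
\begin{cases}
O(\delta^{1-4/p}) & \text{in type $A$, if }p<\infty,\\
O(\delta\log(1/\delta)) & \text{in type $A$, if }p=\infty,\\
O(\delta^{\frac23(1-4/p)}) & \text{in types $D$ and $E$.}
\end{cases}
\]
For $r=1$ the exponents cannot be increased and the logarithm cannot be removed.
\end{thm}

Let us describe the cases that were known besides those in \cite{ALRSW}. For $p=2$, Theorem~\ref{main} recovers results from \cite{P,PS,OV,OR,R3,R4}. The $L^2$-obstructions at du~Val singularities were classified in \cite[Section~5]{ALRSW}, and \cite{R5} describes $\Omega^2_s$ at isolated canonical Gorenstein singularities of any dimension. For cones over smooth projective curves, Ruppenthal \cite{R2} computed the $\dbar_w$-cohomology when $p=1$ or $4/p\notin\mathbb Z$; see also \cite{LR}. Estimates for compactly supported data on weighted homogeneous varieties are in \cite{RZ}, and earlier H\"older estimates at du~Val singularities are in \cite{AZ}.

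Our proof builds on two ideas from these papers. One is the use of weighted Cauchy kernels on a resolution \cite{FOV,R1,R2}. The other is the duality between $\dbar_w$ and holomorphic $2$-forms with a boundary condition \cite{OV,R3}. We compare the metric of $X$ with a logarithmic metric on $M$; inequality \eqref{compare} below is an elementary substitute for the normal form of Hsiang and Pati \cite{HP}. On a surface the comparison is exact for functions and for $(0,2)$-forms. The first fact decides when a class is zero, and the second, by duality, decides which classes occur. This is why the method is limited to dimension two.

Section~\ref{prel} sets up the weighted spaces. Section~\ref{ops} contains the estimates of integral operators, including those for Theorem~\ref{holder}. In Section~\ref{coh} we prove Theorems~\ref{main}, \ref{residues} and \ref{duval}(iii). The thresholds and the counterexamples are in Section~\ref{ex}.

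\section{Preliminaries}\label{prel}

We shrink the ball whenever necessary, denote the variable in $\C^N$ by $\zeta$, and identify $X^*$ with $M\setminus E$. All $L^p$-conditions are local on $M$, and so they include integrability up to $E$. Divisors other than the canonical divisor $K_M$ are real and supported on $E$. The notation $C<C'$ means strict inequality in every coefficient.

\subsection{$L^p$-forms on a resolution}

Fix a Hermitian metric on $T_M(-\log E)$, with norm $|\cdot|_0$ and volume form $dV_0$. In coordinates where $E=\{v_1v_2=0\}$, it is equivalent to the metric in which $dv_1/v_1,dv_2/v_2$ are orthonormal. Where $E=\{v_1=0\}$ one takes $dv_1/v_1,dv_2$ instead. For $C=\sum c_iE_i$ put $\sigma^C=\prod\sigma_i^{c_i}$, where $\sigma_i$ is the norm of the canonical section of $\OO(E_i)$. Let $L^p(C)$ consist of the forms with $\sigma^C|\varphi|_0\in L^p(dV_0)$, and write $\|\varphi\|_{p,C}$ for the corresponding norm on a compact set. We regard $(2,r)$-forms as $(0,r)$-forms with values in $K_M+E$, so all local statements below apply to them too.

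We have $|\zeta|\sim\sigma^Z$ and $|d\zeta_j|_0\lesssim\sigma^Z$. So the eigenvalues of the metric of $X$ relative to $|\cdot|_0$ are $O(\sigma^{2Z})$. Their product is comparable to $\sigma^{2W}$. Hence $W\ge2Z$, and for $1$-forms $\varphi$,
\begin{equation}\label{compare}
dV_X\sim\sigma^{2W}dV_0,\qquad \sigma^{-Z}|\varphi|_0\lesssim|\varphi|\lesssim\sigma^{Z-W}|\varphi|_0 .
\end{equation}
Put
\[
C_0=(t+1)W,\quad C_1=(t+1)W-Z,\quad C_2=tW+Z,\quad C_3=tW ,
\]
so that $C_3<C_2\le C_1<C_0$. By \eqref{compare}, the spaces defined by the metric of $X$ satisfy
\begin{gather}
L^p_{0,0}=L^p(C_0),\qquad L^p(C_2)\subset L^p_{0,1}\subset L^p(C_1),\qquad L^p_{0,2}=L^p(C_3),\label{incl}\\
L^q_{2,0}=L^q(-C_3),\qquad L^q(-C_1)\subset L^q_{2,1}\subset L^q(-C_2).\label{incl2}
\end{gather}

We use two roundings,
\[
[C]_p=\begin{cases}\fl C,&p>1,\\ \ce C-E,&p=1,\end{cases}\qquad
\langle C\rangle_p=\begin{cases}\ce C-E,&p<\infty,\\ \fl C,&p=\infty.\end{cases}
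\]
They are related by $\langle C\rangle_p+[-C]_q=-E$. By Laurent expansion, the functions in $L^p(C)$ that are holomorphic off $E$ form the sheaf $\OO(\langle C\rangle_p)$. All smooth forms with values in this line bundle lie in $L^p(C)$.

\begin{lem}\label{extend}
Let $\varphi$ be a $(0,r)$-form with $\dbar\varphi=\psi$ off $E$, where $\varphi,\psi\in L^p(C)$. As forms with values in $\OO([C]_p)$, both are locally integrable on $M$, and $\dbar\varphi=\psi$ holds across $E$.
\end{lem}

\begin{proof}
After multiplication by a monomial we have $[C]_p=0$. Then $L^p(C)\subset L^1(E)$ by H\"older's inequality. For $(0,r)$-forms the norm of $L^1(E)$ dominates the ordinary $L^1$-norm on $M$. Cut-off functions $\chi(\sigma^E/\delta)$ have uniformly bounded differentials with respect to $|\cdot|_0$. Hence $\dbar\chi(\sigma^E/\delta)\wedge\varphi\to0$ in $L^1(E)$ as $\delta\to0$.
\end{proof}

\subsection{Cut-off functions}\label{cutoff}

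Fix a smooth decreasing function $\vartheta$ that is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Let $\lambda=-\log|\zeta|$, which we may assume to be large. We use the variant $\mu_k=\vartheta(k^{-1}\log\lambda)$ of the cut-off functions in \cite{PS}. They vanish near $E$, tend to $1$, and satisfy
\[
|d\mu_k|_0\lesssim\kappa_k,\qquad|d\mu_k|\lesssim\frac{\kappa_k}{|\zeta|},\qquad\text{where }\ \kappa_k=\frac{1_{\{k\le\log\lambda\le2k\}}}{\lambda\log\lambda}.
\]
Let $S^p(C)$ consist of the forms $u$ that lie in $L^p(C+\eps E)$ for all $\eps>0$ and satisfy $\|\kappa_ku\|_{p,C}\to0$. It contains $L^p(C)$. For a function $u$, a $(0,1)$-form $\psi$ and a $(2,0)$-form $\beta$, we get from \eqref{incl} and \eqref{incl2} that
\begin{equation}\label{cut}
\begin{aligned}
u\in S^p(C_1)&\ \Longrightarrow\ u\,\dbar\mu_k\to0\ \text{ in }L^p,\\
\psi\in S^p(C_3)&\ \Longrightarrow\ \dbar\mu_k\wedge\psi\to0\ \text{ in }L^p,\\
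\beta\in S^q(-C_2)&\ \Longrightarrow\ \dbar\mu_k\wedge\beta\to0\ \text{ in }L^q.
\end{aligned}
\end{equation}
Forms that vanish near $E$ can be regularized. So if $p<\infty$, such $u$ and $\psi$ are in $\Dom\dbar_s$ as soon as they are in $\Dom\dbar_w$. By a partition of unity, the approximation in the definition of $\dbar_s$ can be made on any given compact subset of $X$. Thus $\Dom\dbar_s$ is closed in $\Dom\dbar_w$.

\begin{lem}\label{S}
(a) Let $p>1$ and let $\sigma^C|\psi|_0$ be locally bounded. If $p<2$, assume also that it is $O(|v|^\eps)$ at each crossing point, for some $\eps>0$. Then $\psi\in S^p(C)$.

\smallskip\noindent (b) The functions in $S^p(C)$ that are holomorphic off $E$ are the sections of $\OO([C]_p)$, subject to one condition when $1<p<2$: they must vanish, as sections, at the crossing points where both coefficients of $C$ are integers.
\end{lem}

\begin{proof}
Put $s_j=-\log|v_j|$. Near a point lying on $e$ components of $E$, the function $\lambda$ is, up to a bounded term, a positive linear combination of $s_1,\dots,s_e$. Hence, for $p<\infty$,
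\[
\int\kappa_k^p\,dV_0\sim\int_{\exp k}^{\exp 2k}\frac{\lambda^{e-1}\,d\lambda}{(\lambda\log\lambda)^p}.
\]
This tends to $0$ exactly when $p\ge e$ and $p>1$. A factor $|v_1|^\eps$ or $|v_2|^\eps$ reduces the case $e=2$ to $e=1$. For $p=\infty$ we use that $\kappa_k\to0$ uniformly. This proves (a). It also proves (b), because the holomorphic functions in $\bigcap_\eps L^p(C+\eps E)$ are the sections of $\OO(\fl C)$.
\end{proof}

\subsection{Duality and vanishing}

Since $X$ is Stein, every coherent sheaf $\mathcal F$ on $M$ satisfies $H^1(M,\mathcal F)=H^1(\mathcal F)$ and $H^2(M,\mathcal F)=0$. Serre duality therefore identifies $H^1(D)^*$ with $H^1_c(M,\OO(K_M-D))$. The latter group can be computed with smooth forms or with currents.

A divisor $P$ is \emph{anti-nef} if $P\cdot E_i\le0$ for all $i$. An example is $Z$, since $\OO(-Z)$ is globally generated. The relative Kawamata--Viehweg theorem (\cite[Theorem~1-2-3]{KMM}, and \cite{N} for complex spaces) gives
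\begin{equation}\label{KV}
H^1(K_M-\fl P)=0\quad\text{if $P$ is anti-nef.}
\end{equation}
Real coefficients are allowed here. Indeed, a small perturbation in a strictly anti-nef effective direction makes $P$ rational without changing $\fl P$. At a rational singularity we also have
\begin{equation}\label{rat}
H^1(\OO_M)=H^1(-Z)=0,
\end{equation}
because $\OO(-Z)$ is a quotient of $\OO_M^N$ and $H^2$ vanishes.

\begin{lem}\label{dual}
Let $D$ be an integral divisor, and consider $\Res$ on $\Omega\times H^1(D)$.

\smallskip\noindent (a) A form $\alpha$ annihilates $H^1(D)$ if and only if it is a holomorphic section of $K_M-D$.

\smallskip\noindent (b) If $H^1(K_M-D)=0$, then a class annihilated by $\Omega$ is zero.
\end{lem}

\begin{proof}
(a) If $\alpha$ annihilates $H^1(D)$, then $\dbar\chi\wedge\alpha=\dbar\beta$ for a smooth compactly supported section $\beta$ of $K_M-D$. The form $\chi\alpha-\beta$ is holomorphic on $X^*$ and vanishes near the outer boundary, so it is zero. The converse is Stokes' theorem.

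(b) A functional on $H^1(D)$ is given by a smooth closed form $\xi$ with compact support. By assumption $\xi=\dbar\beta$ for a smooth section $\beta$ of $K_M-D$, which is holomorphic outside a smaller ball. Holomorphic $2$-forms on $X^*$ are the sections of a reflexive sheaf on the normalization of $X$, which is a normal Stein surface. So by Hartogs' theorem $\beta$ agrees, outside the smaller ball, with a holomorphic form $\alpha$ on $X^*$. Then
\[
\xi=\dbar\big(\beta-(1-\chi)\alpha\big)-\dbar\chi\wedge\alpha .
\]
Thus every functional is a residue.
\end{proof}

\section{Integral operators}\label{ops}

\subsection{Cauchy kernels along the exceptional divisor}

The construction below is the classical one, and its weighted form goes back to \cite{FOV,R1}. What we need in addition is a precise estimate at integer weights, since these are the weights that occur at the threshold exponents.

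\begin{prop}\label{local}
Let $1\le p\le\infty$ and let $U$ be a neighborhood of a point of $E$. There is a smaller neighborhood $U'$ and a linear operator that maps each closed $(0,r)$-form $\varphi\in L^p(C)$ on $U$, $r=1,2$, to a form $u\in S^p(C)$ on $U'$ with $\dbar u=\varphi$. The equation holds across $E$ for currents with values in $\OO([C]_p)$. The operator is continuous into $L^p(C+\eps E)$ for every $\eps>0$, and into $L^p(C)$ if no coefficient of $C$ is an integer.
\end{prop}

\begin{proof}
We may assume that $U$ contains the closed unit bidisc, that $E$ is $\{v_1=0\}$ or $\{v_1v_2=0\}$, and that $[C]_p=0$. Let $U'$ be the bidisc of radius $1/4$. Call $v_j$ \emph{critical} if $\{v_j=0\}\subset E$ and the coefficient $c_j$ is an integer. Then $c_j=0$ if $p>1$, and $c_j=1$ if $p=1$. The other coefficients lie in $(0,1)$.

In one variable, put $\chi=\vartheta(2|v|)$ and
\[
T\psi=\frac1{\pi v}*(\chi\psi),\qquad Q\psi=\frac1{\pi v}*(\psi\,\partial_{\bar v}\chi),
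\]
so that $\chi\psi=T\partial_{\bar v}\psi+Q\psi$. A subscript will indicate the variable in which an operator acts. If $\varphi=\psi_1\,d\bar v_1+\psi_2\,d\bar v_2$, let
\begin{equation}\label{sol}
u=T_1\psi_1+Q_1T_2\psi_2 .
\end{equation}
By Lemma~\ref{extend}, $\dbar u=\varphi$ on $U'$. If $\varphi=\psi\,d\bar v_1\wedge d\bar v_2$, let $u=T_1\psi\,d\bar v_2$. This is estimated like the first term in \eqref{sol}, so we only discuss $r=1$.

Let $m$ be Haar measure on $\C^*$ and let $F=|v|^{c+1}|\chi\psi|$. Then
\[
|v|^c|T\psi(v)|\lesssim\int\frac{|v/v'|^c}{|v/v'-1|}\,F(v')\,dm(v').
\]
For $0<c<1$ this is a convolution with an integrable kernel. Hence $T_j$ is bounded in the relevant weighted norms if $v_j$ is not critical; when $\{v_j=0\}\not\subset E$ this is the unweighted estimate. If $v_j$ is critical, then apart from a convolution with an integrable kernel we get the term
\begin{equation}\label{hardy}
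\int_{|v'|>|v|}F\,dm\quad(p>1),\qquad\qquad\int_{|v'|<|v|}F\,dm\quad(p=1).
\end{equation}
Moreover, on $U'$,
\begin{equation}\label{Q}
|Q_1T_2\psi_2|\lesssim R(v_2):=\int_{1/2<|v_1|<1}|T_2\psi_2|\,dm(v_1).
\end{equation}
If $v_1$ is not critical, then $|v_1|^{c_1}\in L^p(m)$, so this term obeys the same estimates as $T_2\psi_2$. In particular, we are done if no variable is critical.

\smallskip
\emph{The case $p=1$.} Here $c_1>0$, so the last remark applies, and it is enough to treat $T_1\psi_1$ with $v_1$ critical. For fixed $v_2$, the term \eqref{hardy} is at most $\|F(\cdot,v_2)\|_{L^1(m)}$ and tends to $0$ with $v_1$. Also $\int\kappa_k\,dm(v_1)\lesssim1$, uniformly in $k$ and $v_2$. Dominated convergence in $v_2$ gives $\|\kappa_kT_1\psi_1\|_{1,C}\to0$. The bound in $L^1(C+\eps E)$ is immediate.

\smallskip
\emph{The case $p>1$.} It suffices to prove
\begin{equation}\label{goal}
\|u/\lambda\|_{p,C}\lesssim\|\varphi\|_{p,C},
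\end{equation}
where for $p=2$ we may replace $\lambda$ by $\lambda\log\lambda$. For a critical variable we have $\lambda\gtrsim s_j=-\log|v_j|$. So Hardy's inequality in $s_j$, applied to \eqref{hardy}, proves \eqref{goal} for $T_1\psi_1$, and for $Q_1T_2\psi_2$ if $v_1$ is not critical. If $v_1$ is critical and $v_2$ is not, we use \eqref{Q} and the fact that $1/s_1\in L^p(m)$ on $|v_1|<1/4$.

Suppose that both variables are critical. We split $\varphi$ into its average under the rotations of $v_1,v_2$ and a form with average zero, and we solve for each part separately.

If $\varphi$ has average zero, we use \eqref{sol}. Put $\gamma(v_2)=(Q_1\psi_2)(0,v_2)$. Then
\[
Q_1T_2\psi_2=T\gamma(v_2)+O\big(|v_1|R(v_2)\big),
\]
and the error term is covered by the arguments above. Since $v^{-1}\partial_{\bar v}\chi$ is radial, $\bar v\gamma(v)$ has mean zero on circles. With a suitable normalization of $m$ we may therefore write
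\[
T\gamma(v)=\int\Big(\frac1{v/v'-1}+1_{\{|v|<|v'|\}}\Big)\chi(v')\,\bar v'\gamma(v')\,dm(v').
\]
This kernel is integrable, so $T\gamma\in L^p(m)$. Again \eqref{goal} follows from $1/s_1\in L^p(m)$.

If $\varphi$ is invariant under rotations, then $\varphi=\dbar\Phi(s_1,s_2)$, where $\nabla\Phi$ is in $L^p$ of the quadrant. In this case we take $u=\Phi-b$. The constant $b$ is the limit of $\Phi$ at infinity if $p<2$, and its mean over $1<|s|<2$ if $p\ge2$. The classical Hardy inequality in the plane, applied after reflection, bounds $(\Phi-b)/|s|$ in $L^p(\{|s|>3/2\})$ by $\|\nabla\Phi\|_p$. For $p=2$ it holds with $|s|\log|s|$ in place of $|s|$. Since $\lambda\sim|s|$, this is \eqref{goal}. The equation holds across $E$ by Lemma~\ref{extend}, applied with $C+\eps E$.
\end{proof}

\subsection{The structure form on small balls}

For the rest of this section the singularity is canonical. We write $\zeta=(x,y,z)=(x,\zeta')$ and use a normal form $f=x^2-g(\zeta')$. The multiplicity $\nu$ of $g$ is $2$ in type $A$, and $3$ in types $D$ and $E$. Since $\omega_X$ is a constant multiple of $dy\wedge dz/x$ and $|\omega_X|\sim1/|df|$, we have on each of the two sheets over $\C^2$
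\begin{equation}\label{omega}
|\omega_X|^q\,dV_X\sim|df|^{2-q}\,|g|^{-1}\,dV(\zeta').
\end{equation}
We choose the Hefer form
\[
\Theta(\zeta,b)=\frac1{2\pi i}\sum_j\Big(\int_0^1\partial_jf\big(b+\tau(\zeta-b)\big)\,d\tau\Big)d\zeta_j .
\]
For $a\in X$ and small $\rho$, let $B=\{\zeta\in X:|\zeta-a|<\rho\}$, which has volume $\sim\rho^4$. Put
\[
G=\sup_{|\zeta'-a'|\le2\rho}|g(\zeta')|,\qquad\Gamma=|df(a)|+G^{1/2}.
\]

\begin{lem}\label{ball}
Let $1\le q<4/3$. Uniformly in $a$ and $\rho$,
\[
\Gamma\gtrsim\rho^{\nu/2},\qquad\sup_{B\times B}|\Theta|\lesssim\Gamma,\qquad\|\omega_X\|_{L^q(B)}\lesssim\rho^{4/q}/\Gamma .
\]
\end{lem}

\begin{proof}
After a generic linear change of $\zeta'$, the function $g$ is a unit times $\prod_{j=1}^\nu(y-y_j(z))$, and the Puiseux series $y_j$ have bounded derivatives. Hence, if $a'=(y_a,z_a)$,
\begin{equation}\label{G}
G\sim\prod_j\big(\rho+|y_a-y_j(z)|\big)\quad\text{whenever }|z-z_a|\le2\rho .
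\end{equation}
For the lower bound, evaluate $g(\cdot,z_a)$ at a point of the circle $|y-y_a|=\rho$ that has distance $\gtrsim\rho$ from all roots. This proves the first assertion.

Suppose that $|df(a)|\ge L\rho$, where $L$ is a large constant. Then $|df|\sim|df(a)|$ on the ambient ball of radius $\rho$. Also $G\lesssim|df(a)|^2$ by Taylor's formula. The other two assertions follow.

If $|df(a)|<L\rho$, then $G\lesssim\rho^2$. On $|\zeta'-a'|\le\rho$, Cauchy's estimate gives $|dg|\lesssim G/\rho\lesssim G^{1/2}$. On $B$ we have $|x|\le G^{1/2}$. Thus $\Gamma\sim G^{1/2}$ and $|\Theta|\lesssim\Gamma$. Put $d=\min(1,\min_j|y-y_j(z)|/\rho)$. By \eqref{G}, $|g|\gtrsim Gd^3$ on $B$, and logarithmic differentiation gives $|dg|\lesssim|g|/(\rho d)$. So the density in \eqref{omega} is at most a constant times
\[
|g|^{-q/2}+|g|^{1-q}(\rho d)^{q-2}\lesssim G^{-q/2}\big(d^{-3q/2}+d^{1-2q}\big),
\]
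where we used $G\lesssim\rho^2$. Both exponents of $d$ exceed $-2$. Integrating first in $y$, we get $\int_B|\omega_X|^q\,dV_X\lesssim\rho^4G^{-q/2}$.
\end{proof}

\subsection{H\"older estimates for $\K$}\label{Kest}

Let $\K$ be the operator in \cite[Section~3.1]{ALRSW}, formed with $\Theta$. By \cite[Theorem~1.5]{ALRSW}, $\dbar\K\varphi=\varphi$ near $0$ if $\varphi\in L^p$ is closed and $p>\hat p(X)$; recall that $\hat p(X)<4$. The kernel is $\omega_X(\zeta)$ times a component of the product of $\Theta$, a smooth compactly supported weight, and the first two terms of the Bochner--Martinelli form. So each coefficient of $\K\varphi(a)$ is a finite sum of integrals
\[
I(a)=\int_X\Theta_j(\zeta,a)\,k(\zeta,a)\,\Phi(\zeta)\,|\omega_X(\zeta)|\,dV_X(\zeta),
\]
where $|\Phi|\lesssim|\varphi|$, $|k|\lesssim|\zeta-a|^{-3}$ and $|\nabla_ak|\lesssim|\zeta-a|^{-4}$.

\begin{proof}[Proof of the estimates in Theorem~\ref{holder}]
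Let $\|\varphi\|_p\le1$, let $a,b\in X$ be close to $0$, and put $\delta=|a-b|$. By Lemma~\ref{ball} and H\"older's inequality, the shell $\rho/2\le|\zeta-a|<\rho$ contributes $O(\rho^{1-4/p})$ to $I(a)$. Summing over dyadic $\rho$, we see that the set $|\zeta-a|<2\delta$ contributes $O(\delta^{1-4/p})$ to $I(a)$, and likewise to $I(b)$.

On a shell with $\rho\ge4\delta$ we have $|\Theta(\zeta,a)-\Theta(\zeta,b)|\lesssim\min(\Gamma,\delta)$. So the two kernels $\Theta_jk$ differ by $O(\Gamma\delta\rho^{-4}+\min(\Gamma,\delta)\rho^{-3})$. The contribution of the shell to $I(a)-I(b)$ is therefore at most a constant times
\[
\rho^{1-4/p}\Big(\frac\delta\rho+\min\big(1,\delta\rho^{-\nu/2}\big)\Big).
\]
If $\nu=2$, the sum over dyadic $\rho$ is $O(\delta^{1-4/p})$ for $p<\infty$, and $O(\delta\log(1/\delta))$ for $p=\infty$. If $\nu=3$, we split the sum at $\rho=\delta^{2/3}$ and get $O(\delta^{\frac23(1-4/p)})$.
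\end{proof}

At the singular point there is no loss. If $a=0$ and $\nu=3$, then the $x$-coordinate of $b$ is $O(\delta^{3/2})$, and the second derivatives of $g$ are $O(\rho)$. Hence
\[
|\Theta(\zeta,0)-\Theta(\zeta,b)|\lesssim\delta^{3/2}+\rho\delta\lesssim\Gamma\delta/\rho .
\]
In all types we thus have
\begin{equation}\label{origin}
|\K\varphi(b)-\K\varphi(0)|\lesssim|b|^{1-4/p},\qquad4<p<\infty .
\end{equation}

\section{The local cohomology groups}\label{coh}

\subsection{The class of a closed form}

We return to an arbitrary isolated singularity. Let $\Sh$ be the sheaf of holomorphic functions in $S^p(C_1)$. By Lemma~\ref{S} it is the target sheaf in Theorem~\ref{main}(ii).

A closed form $\varphi\in L^p_{0,1}$ lies in $L^p(C_1)$. So Proposition~\ref{local} provides potentials $u_j\in S^p(C_1)$ on a finite open cover of $E$. The cocycle $u_i-u_j$ defines a class $\cl\varphi\in H^1(\Sh)$, which does not depend on the choices. It depends continuously on $\varphi$, in the $L^p$-norm over any neighborhood of $E$. We fix the sign so that $\cl$ agrees with the Dolbeault isomorphism on smooth forms with values in an invertible subsheaf of $\Sh$.

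\begin{lem}\label{exact}
The form $\varphi$ is $\dbar_s$-exact near $0$ if and only if $\cl\varphi=0$. It is $\dbar_w$-exact near $0$ if and only if the image of $\cl\varphi$ in $H^1(\langle C_0\rangle_p)$ is zero.
\end{lem}

\begin{proof}
If $\cl\varphi=0$, the $u_j$ can be corrected so that they patch to a potential in $S^p(C_1)$. This potential is in $\Dom\dbar_s$ by \eqref{cut}. Conversely, a $\dbar_s$-exact form is a limit of closed forms that vanish near $E$, so its class is zero by continuity. The second statement holds because $u_j\in L^p_{0,0}$, and $\OO(\langle C_0\rangle_p)$ is the sheaf of holomorphic functions in $L^p_{0,0}$.
\end{proof}

It remains to find out which classes occur.

\subsection{The $\dbar_s$-complex}

\begin{prop}\label{strong}
We have $\HH^2_{w,p}=0$ for $1\le p\le\infty$ and $\HH^2_{s,p}=0$ for $1\le p<\infty$. The classes of the $\dbar_s$-closed $(0,1)$-forms make up the image $V$ of $H^1([C_3]_p)$ in $H^1(\Sh)$.
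\end{prop}

\begin{proof}
We use a fine resolution $\A^\bullet$ of $\OO([C_3]_p)$ that contains the smooth Dolbeault complex. For $p>1$, let $\A^r$ consist of the $(0,r)$-forms $\psi$ with $\psi,\dbar\psi\in L^p(C_3+\eps E)$, where $\eps>0$ is small and fixed. This is a resolution by Proposition~\ref{local}. For $p=1$ we take the usual $L^1_{loc}$ Dolbeault complex of the line bundle $\OO(W-E)$ on $M$. Its norm dominates that of $L^1(W+E)$, and in degree two it is the norm of $L^1(W)$. In both cases
\[
L^p_{0,2}\subset\A^2,\qquad\A^1\subset L^p(C_2)\subset L^p_{0,1},\qquad\A^0\subset L^p(C_1).
\]
Since $H^2(M,\OO([C_3]_p))=0$, the map $\dbar\colon\A^1(M)\to\A^2(M)$ is surjective. This proves that $\HH^2_{w,p}=0$. The map is open, since both spaces are Fr\'echet, so convergent sequences can be lifted.

Now let $p<\infty$. A closed form in $\A^1(M)$ can be written as $\psi+\dbar u$, where $u\in\A^0(M)$ and $\psi$ is smooth with values in $\OO([C_3]_p)$. We have $u\in\Dom\dbar_s$ by \eqref{cut}, and hence $\dbar u\in\Dom\dbar_s$. Moreover $\psi\in S^p(C_3)$. For $p=1$ this is clear, since $\psi\in L^1(C_3)$. For $p>1$ it follows from Lemma~\ref{S}(a), because $|d\bar v_j|_0\lesssim|v|$ at a crossing point. Thus every closed form in $\A^1$ is $\dbar_s$-closed, and the classes of these forms make up $V$.

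Let $\varphi\in L^p_{0,2}$. Choose $\psi_k\to\psi$ in $\A^1(M)$ with $\dbar\psi_k=\mu_k\varphi$. Each $\psi_k$ is closed near $E$, and is therefore in $\Dom\dbar_s$. Hence $\psi\in\Dom\dbar_s$ and $\dbar\psi=\varphi$. So $\HH^2_{s,p}=0$.

Finally, let $\varphi$ be a $\dbar_s$-closed $(0,1)$-form. Take $\varphi_k\to\varphi$ that vanish near $E$ and satisfy $\dbar\varphi_k\to0$. Choose $\psi_k\to0$ in $\A^1(M)$ with $\dbar\psi_k=\dbar\varphi_k$. The forms $\varphi_k-\psi_k$ are closed, lie in $\A^1(M)$, and tend to $\varphi$ in $L^p$. By continuity, $\cl\varphi\in V$.
\end{proof}

\subsection{The $\dbar_w$-complex}

At $a\in\Sigma$, let $c_1,c_2\in\mathbb Z$ be the coefficients of $C_2$, and put
\begin{equation}\label{phia}
\varphi_a=v_1^{-c_1}v_2^{-c_2}\,\dbar\theta,\qquad\theta=\vartheta\Big(\frac{\log|v_1|}{\log|v_2|}\Big).
\end{equation}
The closure of its support meets $E$ only at $a$. So, after shrinking $X$, it extends by zero to a closed form on $X^*$. Since $|d\theta|_0\lesssim1/\lambda$, it lies in $L^p(C_2)$ if $p>2$.

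Let $\G$ be the space spanned by the smooth closed $(0,1)$-forms on $M$ with values in $\OO(\langle C_2\rangle_p)$ and, if $2<p<\infty$, by the $\varphi_a$. Then $\G\subset L^p(C_2)\subset L^p_{0,1}$.

\begin{lem}\label{annih}
Let $\xi\in L^q_{2,1}$ be closed on $X^*$, with compact support in $M$. Assume that $\int\xi\wedge\psi=0$ for all $\psi\in\G$. Then $\xi=\dbar\beta$ on $X^*$ for some $\beta\in S^q(-C_2)$ with compact support in $M$. Moreover, $\int\xi\wedge\varphi=0$ for every closed $\varphi\in L^p_{0,1}$.
\end{lem}

\begin{proof}
By \eqref{incl2} and Lemma~\ref{extend}, $\xi$ is a closed current on $M$ with values in
\[
K_M+E+[-C_2]_q=K_M-\langle C_2\rangle_p .
\]
It annihilates $H^1(\langle C_2\rangle_p)$. By Serre duality, $\xi=\dbar\beta$ for a compactly supported current $\beta$ with values in this bundle. Off $E$, $\beta$ is locally in $L^q$. By Proposition~\ref{local}, near each point of $E$ it is the sum of a form in $S^q(-C_2)$ and a holomorphic section. For every closed $\varphi\in L^p_{0,1}$, Stokes' theorem gives
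\begin{equation}\label{stokes}
\int\xi\wedge\varphi=-\lim_{k\to\infty}\int\dbar\mu_k\wedge\beta\wedge\varphi .
\end{equation}

By Lemma~\ref{S}(b), $\beta\in S^q(-C_2)$, except possibly at the points $a\in\Sigma$ when $2<p<\infty$. At such a point,
\[
\beta-b\,v_1^{c_1}v_2^{c_2}\,\frac{dv_1}{v_1}\wedge\frac{dv_2}{v_2}\in S^q(-C_2)
\]
for some constant $b$. Taking $\varphi=\varphi_a$ in \eqref{stokes} and using \eqref{cut}, we find
\[
0=b\lim_{k\to\infty}\int d\mu_k\wedge\frac{dv_1}{v_1}\wedge\frac{dv_2}{v_2}\wedge d\theta=\pm4\pi^2b .
\]
To evaluate the integral, use Stokes' theorem to replace $\mu_k$ by a cut-off function of $|v_1|$. Thus $b=0$, and $\beta\in S^q(-C_2)$ everywhere. The last assertion now follows from \eqref{cut} and \eqref{stokes}.
\end{proof}

\begin{prop}\label{weak}
For $1\le p\le\infty$, the classes of the closed forms in $L^p_{0,1}$ make up $\cl\G$.
\end{prop}

\begin{proof}
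Let $\ell$ be a functional on $H^1(\Sh)$ that vanishes on $\cl\G$. There is a compactly supported $\xi\in L^q_{2,1}$ with $\ell(\cl\varphi)=\int\xi\wedge\varphi$ for all closed $\varphi\in L^p_{0,1}$. For $p<\infty$ this follows from the continuity of $\cl$ and the Hahn--Banach theorem. For $p=\infty$ we have $\Sh=\OO(-Z)$, and $\cl\varphi$ is the Dolbeault class of the current $\varphi$. Serre duality then provides a smooth $\xi$ with values in $\OO(Z)$, and such a form is in $L^1(Z)\subset L^1_{2,1}$.

Exact forms with compact support in $X^*$ have class zero, so $\xi$ is closed on $X^*$. By Lemma~\ref{annih}, $\ell$ vanishes on all classes $\cl\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Lemma~\ref{exact} with Propositions~\ref{strong} and~\ref{weak}.
\end{proof}

\subsection{Residues}

At a canonical singularity we use a particular resolution. Let $\mathcal J$ be the ideal generated by the partial derivatives of $f$. On the minimal resolution, $\omega_X$ has no zeros or poles, and $\mathfrak m$ generates an invertible ideal \cite{A}. Starting there, we repeatedly blow up the points at which $\mathcal J$ is not principal, until $\mathcal J\OO_M=\OO(-J)$. Write $\Lambda-E$ for the divisor of $\omega_X$. Then $J$ is anti-nef. Since each $d\zeta_i\wedge d\zeta_j$ is a constant times $\partial_lf\cdot\omega_X$, where $\{i,j,l\}=\{1,2,3\}$, this resolution has the properties required in the introduction, and
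\[
W=J+\Lambda .
\]

\begin{lem}\label{resol}
On this resolution, $E\le\Lambda\le Z$ and $J\ge2Z-E$.
\end{lem}

\begin{proof}
On the minimal resolution we have $\Lambda=E$. The claims hold there because $W\ge2Z$ at generic points of the $E_i$.

Consider one of the blow-ups. The new coefficient of $J$ exceeds the sum of the old coefficients at the center by at least $1$. At a crossing point the coefficients of $\Lambda$ and of $Z$ add up. At a smooth point of $E$, lying on $E_i$, the new coefficients are $\Lambda_i+1$ and $Z_i$. So we only need to exclude that $\Lambda_i=Z_i$ in the latter case.

Assume that $\Lambda_i=Z_i$. Choose coordinates in which an ambient coordinate generating $\mathfrak m\OO_M$ equals $v_1^{Z_i}$. Wedging its differential with $d\zeta_j$ and comparing with $\omega_X$, we get $\partial\zeta_j/\partial v_2\in\mathcal J\OO_M$ for every $j$. By the chain rule, $\mathcal J\OO_M$ is stable under $\partial/\partial v_2$. The ideal $v_1^{-J_i}\mathcal J\OO_M$ contains a function that is not divisible by $v_1$. Some $v_2$-derivative of this function is a unit. Hence $\mathcal J$ was already principal at the center, which is a contradiction.
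\end{proof}

\begin{proof}[Proof of Theorem~\ref{residues}]
We first identify the annihilators, for arbitrary $X$ and $p$. Note that $\Res(\alpha,\varphi)$ only depends on $\cl\varphi$. By Proposition~\ref{strong} and Lemma~\ref{dual}(a), $\alpha$ annihilates $\HH^1_{s,p}$ exactly when it is a section of $K_M-[C_3]_p$. By \eqref{incl2} this means that $\alpha\in\Omega^q_w$.

Every $\alpha\in\Omega^q_s$ annihilates $\HH^1_{w,p}$, as one sees by taking $\chi=1-\mu_k$. Conversely, suppose that $\alpha$ annihilates $\HH^1_{w,p}$, and apply Lemma~\ref{annih} to $\xi=\dbar\chi\wedge\alpha$. As in Lemma~\ref{dual}(a), we get $\beta=\chi\alpha$. In view of \eqref{cut}, the annihilator of $\HH^1_{w,p}$ is therefore
\begin{equation}\label{Omegas}
\Omega^q_s=\Omega\cap S^q(-C_2).
\end{equation}

Next we prove (iii), using $W\ge2Z$. If $2\le p\le4$, then $C_3\le0\le C_1$. If $p>4$, then $C_3\le-Z\le C_1$. So the map in Theorem~\ref{main}(ii) factors through one of the groups in \eqref{rat}.

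It remains to show that a closed form $\varphi$ with vanishing residues is exact in the stated cases. By Proposition~\ref{weak}, $\varphi=\psi+\dbar u$ with $\psi\in L^p(C_2)$ and $u\in S^p(C_1)$. Let $D$ be an integral divisor such that
\begin{equation}\label{D}
D\ge\fl{C_2},\qquad H^1(K_M-D)=0 .
\end{equation}
Local potentials of $\psi$ in $S^p(C_2)$ define a class in $H^1(D)$, and this class is zero by Lemma~\ref{dual}(b). Hence \emph{$\varphi$ has a potential that is locally the sum of a function in $S^p(C_1)$ and a section of $\OO(D)$}. If $\varphi$ is $\dbar_s$-closed, we can use Proposition~\ref{strong} instead, and then $D\ge\fl{C_3}$ suffices in \eqref{D}.

For $p\ge2$, take $D=\fl{(1+t)Z}$. It satisfies \eqref{D} by \eqref{KV}, and its sections are in $L^p(C_0)$. This proves (i) for $p\ge2$. For $2\le p\le4$, the choice $D=0$ proves (ii). Canonical singularities are rational, so for them (ii) follows from (iii) when $p>4$.

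Finally, let the singularity be canonical and let $p<2$, so that $0<t\le1$. The divisor $P=t(J+Z)$ is anti-nef. By Lemma~\ref{resol}, $C_3\le P$. Also
\[
C_1-P=W+t\Lambda-(1+t)Z\ge(1-t)Z+t\Lambda>0 .
\]
So $D=\fl P$ proves (ii). Since $C_2\le P+Z<C_0$, the choice $D=\fl{P+Z}$ proves (i).
\end{proof}

\subsection{The condition $(*)$ and the domain of $\dbar_s$}

\begin{proof}[Proof of Theorem~\ref{duval}(iii)]
Since $p>p(X)$, we have $\omega_X\in L^q$, that is, $tW<\Lambda$. By Stokes' theorem, $(*)$ is equivalent to $\int\omega_X\wedge\dbar(\chi\varphi)=0$. This condition is closed in the graph norm, so it holds on $\Dom\dbar_s$.

Conversely, let $\varphi$ satisfy $(*)$. Since $\HH^2_{s,p}=0$, we may subtract a form in $\Dom\dbar_s$ and assume that $\varphi$ is closed. We have $\Omega=\C\omega_X+\mathfrak m\omega_X$. Moreover $\mathfrak m\omega_X\subset\Omega^q_s$, because $|\zeta||d\mu_k|\to0$ uniformly; compare \cite{R5} for $p=2$. Thus all residues of $\varphi$ vanish. It is enough to find a potential in $\Dom\dbar_s$. For this it suffices to find a divisor $D$ that satisfies \eqref{D} and $\OO(D)\subset\Sh$.

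If $p<2$, take $D=Z+\Lambda-E$. Then \eqref{D} follows from $tW<\Lambda$ and \eqref{rat}. By Lemma~\ref{resol}, $D\le W-Z<C_1$.

If $2\le p\le4$, take $D=\fl{(1+2t)Z}$. Here $(1+2t)Z$ is anti-nef and lies between $C_2$ and $C_1$.

If $p>4$, we use the potential $u=\K\varphi-\K\varphi(0)$ instead. By \eqref{origin},
\[
\int_X|u\,\dbar\mu_k|^p\,dV_X\lesssim\int_X\kappa_k^p\,|\zeta|^{-4}\,dV_X\to0,
\]
since balls of radius $\rho$ in $X$ have volume $O(\rho^4)$. So $u\in\Dom\dbar_s$.
\end{proof}

\section{Examples and counterexamples}\label{ex}

\subsection{The thresholds at du~Val singularities}

We use the normal forms $x^2=g(y,z)$, where $g$ is
\[
y^2+z^{n+1},\qquad y^2z+z^{n-1},\qquad y^3+z^4,\qquad y^3+yz^3,\qquad y^3+z^5
\]
for $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, respectively. The Coxeter numbers $h$ are $n+1$, $2n-2$, $12$, $18$, $30$. The module $\Omega$ is generated by $\omega_X$. So by Theorem~\ref{residues} we have to decide when $\omega_X$ lies in $\Omega^q_w$, and when it lies in $\Omega^q_s$.

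\begin{proof}[Proof of Theorem~\ref{duval}(i)]
Each $g$ is weighted homogeneous of degree $1$. The two weights are at most $1/2$, and their sum is $1/2+1/h$. Let $2\le q\le4$. Since $|df|\gtrsim|g|^{1/2}$, the density in \eqref{omega} is $O(|g|^{-q/2})$. On a closed weighted cone that meets $\{g=0\}$ only at $0$, it is comparable to $|g|^{-q/2}$, because there $|dg|\lesssim|g|^{1/2}$.

For $q<4$, the function $|g|^{-q/2}$ is locally integrable away from $0$. Under weighted dilation by $\tau$, its integral is multiplied by $\tau^{1+2/h-q/2}$. Therefore $\omega_X\in L^q$ if and only if $q<2+4/h$. Equivalently, $p>2(h+2)/(h+4)$. This proves (i) and gives the first row of the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{duval}(ii)]
We have $|\omega_X|_0\sim\sigma^\Lambda$. By \eqref{Omegas} and Lemma~\ref{S}(b), $\omega_X\in\Omega^q_s$ if and only if
\begin{equation}\label{ratio}
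1-\frac2p\ \ge\ \frac{Z_i-\Lambda_i}{W_i}\quad\text{for all }i,
\end{equation}
with two provisos. If $2<p<\infty$, equality must not hold on two intersecting curves. If $p=\infty$, it must not hold at all; this is automatic, since $W\ge2Z$.

Let $\tau$ be the largest ratio in \eqref{ratio} on the minimal resolution. By the rules for blow-ups in the proof of Lemma~\ref{resol}, each new curve has ratio at most $\tau$, and strictly less than $\tau$ if $\tau>0$. For $A_n$ we have $Z=\Lambda=E$ on the minimal resolution. So $\tau=0$, and the condition is $p\ge2$.

For the other types we list the orders of $x,y,z$ along the curves of the minimal resolution. They are determined by the fact that a principal divisor has intersection number zero with each curve. The entries before the semicolon belong to a chain in the Dynkin diagram. The remaining curves are attached to the last curve of the chain for $D_n$, and to the third for $E_n$.
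\[
\small
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
 & x & y & z\\ \hline
D_n & 2,3,\dots,n-1;\fl{\frac n2},\fl{\frac n2} & 1,2,\dots,n-2;\fl{\frac{n-1}2},\fl{\frac{n-1}2} & 2,\dots,2;1,1\\
E_6 & 2,4,6,4,2;3 & 2,3,4,3,2;2 & 1,2,3,2,1;2\\
E_7 & 3,6,9,7,5,3;5 & 2,4,6,5,4,3;3 & 2,3,4,3,2,1;2\\
E_8 & 5,10,15,12,9,6,3;8 & 4,7,10,8,6,4,2;5 & 2,4,6,5,4,3,2;3
\end{array}
\]
The coefficient $Z_i$ is the least of the three orders. On every curve, both partial derivatives of $g$ vanish at least to the same order as $x$. So $W_i=1+\operatorname{ord}_{E_i}x$, and the ratios $(Z_i-1)/W_i$ are
\begin{align*}
D_n&:\ 0,\tfrac14,\tfrac15,\dots,\tfrac1n;\,0,0, & E_6&:\ 0,\tfrac15,\tfrac27,\tfrac15,0;\,\tfrac14,\\
E_7&:\ \tfrac14,\tfrac27,\tfrac3{10},\tfrac14,\tfrac16,0;\,\tfrac16, & E_8&:\ \tfrac16,\tfrac3{11},\tfrac5{16},\tfrac4{13},\tfrac3{10},\tfrac27,\tfrac14;\,\tfrac29 .
\end{align*}
Thus $\tau$ is $1/4$, $2/7$, $3/10$ and $5/16$, respectively. In each case it is attained on exactly one curve, so the first proviso is met. The condition is therefore $p\ge2/(1-\tau)=p_w(X)$.
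\end{proof}

\subsection{Sharpness of the H\"older estimates}

\begin{proof}[End of the proof of Theorem~\ref{holder}]
Two potentials of a $(0,1)$-form differ by a holomorphic function on $X^*$. Since $X$ is normal, such a function is Lipschitz near $0$. So it suffices to exhibit functions $u$ with $\dbar u\in L^p$ and no better regularity than stated. Let $0<\gamma<4/p$ if $p<\infty$, and let $\gamma=0$ if $p=\infty$.

In type $A$ we take $u=|\zeta|^{1-\gamma}$ if $p<\infty$, and $u=x\log|\zeta|$ if $p=\infty$. Note that $|x|\sim|\zeta|$ along a generic curve in $X$ through $0$.

In types $D$ and $E$ we take $u=x|x||\zeta'|^{-2-\gamma}$. On $X$ we have $|x|^2\lesssim|\zeta'|^3$ and $|x\,dx|\lesssim|\zeta'|^2$. Hence $|du|\lesssim|\zeta|^{-\gamma}\in L^p$. Let $\zeta'\to0$ along a generic line. The two points $(\pm x,\zeta')$ are at distance $\delta\sim|\zeta'|^{3/2}$. The values of $u$ at these points differ by $\sim|\zeta'|^{1-\gamma}\sim\delta^{\frac23(1-\gamma)}$.

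For $p<\infty$ we finally let $\gamma$ tend to $4/p$.
\end{proof}

\subsection{Obstructions that are not residues}

\begin{prop}\label{counter}
Let $1\le p<2$. There are integers $d$ and $k$ with the following property. On $X=\{x^d=y^k-z^{2k}\}$ there is a closed $(0,1)$-form in $L^p$ whose residues all vanish, but which has no potential in $L^p$ near $0$.
\end{prop}

\begin{proof}
Fix $d$ such that $p<2d/(d+1)$. Let $k>d$ be large, and put $b=(2k-2)/(d-1)$, so that $bd>2k$. For $j\in\mathbb Z$, the function
\[
u=\frac1{z^jx}\,\vartheta\Big(\frac{|y|}{|z|}\Big)\Big(1-\vartheta\Big(\frac{|x|}{|z|^b}\Big)\Big)
\]
is smooth on $X^*$. Hence all residues of $\dbar u$ vanish. Since $X$ is normal, any other potential differs from $u$ by a bounded function. It is thus enough to arrange that $\dbar u\in L^p$ and $u\notin L^p$.

Consider the part of $X$ where $|z|\sim\rho$, for small dyadic $\rho$. The region $|y|\le|z|^2/2$ has volume $\gtrsim\rho^6$, and there $|u|\sim\rho^{-j-2k/d}$. The form $\dbar u$ is supported in two regions. The first is $|y|\sim\rho$. It has volume $O(\rho^4)$, and there $|\dbar u|\lesssim\rho^{-j-1-k/d}$. The second is $|x|\sim\rho^b$, where $|\dbar u|\lesssim\rho^{-j-2b}$. It consists of the graphs $y=(z^{2k}+x^d)^{1/k}$, which have bounded slope by the choice of $b$. So its volume is $O(\rho^{2+2b})$. Altogether,
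\[
\int_{|z|\sim\rho}|u|^p\,dV_X\gtrsim\rho^{e_0-jp},\qquad\int_{|z|\sim\rho}|\dbar u|^p\,dV_X\lesssim\rho^{e_1-jp}+\rho^{e_2-jp},
\]
where
\[
e_0=6-2kp/d,\qquad e_1=4-p-kp/d,\qquad e_2=2-2b(p-1).
\]
The choice of $d$ means that $p/d>2(p-1)/(d-1)$. Hence $e_1-e_0$ and $e_2-e_0$ both tend to infinity with $k$. For large $k$ there is an integer $j$ with $e_0\le jp<\min(e_1,e_2)$. Summing over $\rho$ completes the proof.
\end{proof}

\end{document}
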